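\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\smm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
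\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\begin{document}

\title{Smallest representatives of orbits of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a deterministic polynomial-time approximation scheme for the smallest
  vector in an orbit of an arithmetic group. The group and its representation are
  fixed but arbitrary, and the vector is only assumed to have finite stabilizer.
  This covers smooth hypersurfaces of degree at least~$3$ and endomorphisms of
  projective space in every dimension. More generally, given a bounded semialgebraic
  set that meets $\SL(n,\Z)$, we find an element of $\SL(n,\Z)$ within distance~$\eps$
  of it in polynomial time, with no convexity assumption. The proof uses Ratner's
  theorem. We also show that finding the exact minimum is NP-hard already for plane
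  quartics, and that the smallest height in the $\PGL(2,\Q)$ conjugacy class of a cubic
  endomorphism of~$\PP^1$ cannot be approximated within any constant factor in
  polynomial time unless $\mathrm{NP} = \mathrm{ZPP}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form in $n$ variables with coprime integral coefficients. Its
\emph{height}~$H(F)$ is the largest absolute value of a coefficient. Substitutions
from $\SL(n,\Z)$ preserve the arithmetic of the hypersurface $F = 0$, but they can change
the height drastically, and one would like to find the substitution that makes it smallest.
The same question arises for an endomorphism of~$\PP^{n-1}$, given by $n$ forms,
under conjugation. Hutz and Stoll~\cite{HS} gave an algorithm for both problems when $n = 2$.

We consider the problem in its general form. Let $G \subset \SL(n)$ be an algebraic
subgroup defined over~$\Q$, put $G(\Z) = G \cap \SL(n,\Z)$, and let $V$ be a representation
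of~$G$ over~$\Q$, with a norm $\|\cdot\|$ on~$V(\R)$. Given $v \in V(\Q)$, we want to find
$\gamma \in G(\Z)$ for which $\|\gamma v\|$ is as small as possible. By restriction of
scalars, this includes the corresponding problem over the ring of integers of a fixed number field.
Our aim is to determine to what extent it can be solved efficiently. Throughout, $G$, $V$
and the norm are fixed, and running times are measured in terms of the binary
length~$\ell$ of the input.

\subsection*{Main Results}

We prove the following.
\begin{enumerate}\addtolength{\itemsep}{1mm}
  \item For every $\eps > 0$ there is a deterministic algorithm that, given $v$ with finite
        stabilizer in~$G$, finds an element of~$G(\Z) v$ whose norm is at most $1 + \eps$ times
        the minimum. It runs in time $C(\eps)\, \ell^A$, where $A$ does not depend on~$\eps$
        (Theorem~\ref{T:main}).
  \item This follows from an algorithm for approximate integer programming in $\SL(n,\R)$,
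        with the same type of running time. Given a bounded semialgebraic set~$S$ defined by
        polynomials of fixed degree, it finds an element of $\SL(n,\Z)$ within distance~$\eps$
        of~$S$, or correctly reports that $S$ contains no integral matrix (Theorem~\ref{T:IP}).
        The set need not be convex in any sense.
  \item The factor $1 + \eps$ cannot be removed unless $\mathrm{P} = \mathrm{NP}$. Finding a
        smallest representative under $\SL(3,\Z)$ is NP-hard for smooth plane quartics and for
        endomorphisms of~$\PP^2$ of degree~$5$ (Theorem~\ref{T:exact}).
  \item The group $G(\Z)$ cannot be replaced by~$G(\Q)$ unless $\mathrm{NP} = \mathrm{ZPP}$.
        For cubic endomorphisms~$f$ of~$\PP^1$, it is hard to approximate the height of a reduced
        model in the sense of~\cite{HS}, even within the factor $\exp((\log H(f))^{1-\delta})$
        (Theorem~\ref{T:rational}).
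\end{enumerate}
The algorithms in (1) and~(2) are theoretical. The exponent~$A$ is large, and they contain
an integer parameter $N = N(\eps)$ whose existence we prove by a compactness argument, without
a bound for it.

\subsection*{Structure of the paper}

Section~\ref{S:earlier} describes earlier work. Sections \ref{S:arcs} and~\ref{S:equi}
study algebraic arcs of bounded degree in $\SL(n,\R)$, with no bound on their coefficients.
A sequence of such arcs either equidistributes modulo $\SL(n,\Z)$ or can be pushed into a
smaller group.

The key step is in Section~\ref{S:sparse}. The image of an arc in the space of lattices may be
exponentially long, so we cannot follow it. We show that any point of the image in a fixed compact
set is nevertheless approximated at a parameter whose binary expansion consists of boundedly
many short blocks. At a given precision there are only polynomially many such parameters.
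In Section~\ref{S:algo} we apply this to one matrix entry at a time and obtain an explicit list
of polynomially many matrices, one of which can be rounded to a solution.
Section~\ref{S:appl} deduces (1) and proves~(3), and Section~\ref{S:orbits} proves~(4).

\section{Reduction theory and integer programming} \label{S:earlier}

The classical method attaches to~$v$ a covariant point in a symmetric space and moves that
point into a fundamental domain. For binary forms this goes back to Hermite and Julia and was
developed by Stoll and Cremona~\cite{SC}; see~\cite{St25} for an efficient version. There are
extensions to genus one models~\cite{CFS} and to point clusters in~$\PP^n$~\cite{St11}, and
plane curves and cubic surfaces are treated in~\cite{ES}. The result is a distinguished
representative, which need not be a smallest one.

Hutz and Stoll~\cite{HS} find a smallest representative of a stable binary form, or of an
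endomorphism of~$\PP^1$, by searching through the orbit points in a hyperbolic disk. This disk can
contain exponentially many points in terms of~$\ell$. They point out that the enumeration is the
main obstacle to an extension to number fields~\cite[Remark~4.8]{HS}. In general, the minimum is
computable, since one can list all shorter vectors and test them for equivalence by the algorithm of
Grunewald and Segal~\cite{GS}, but this takes at least exponential time. We know of no earlier
polynomial-time algorithm that comes within a constant factor of the minimum for all smooth
plane curves of a given degree $d \ge 4$. For conjugacy over~$\Q$, Shaska~\cite{Sha} has recently
studied search methods for cubic maps on~$\PP^1$ and notes the lack of an efficient general method.

For the additive group $\Z^n \subset \R^n$ with $n$ fixed, Lenstra~\cite{Len} finds integral points
of polyhedra in polynomial time, and Khachiyan and Porkolab~\cite{KP} do the same for convex
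semialgebraic sets. For nonconvex objective functions on polyhedra, see~\cite{DHKW, AH}.
For general semialgebraic sets the exact problem is NP-hard already in the plane, by a theorem of
Manders and Adleman~\cite{MA}. So the tolerance~$\eps$ in~(2) is necessary.

\section{Algebraic arcs} \label{S:arcs}

We write $\Gamma = \SL(n,\Z)$ and $X = \SL(n,\R)/\Gamma$, and we denote the identity coset by
$o \in X$. We fix a right invariant Riemannian metric on $\SL(n,\R)$ and write $\dist$ for the
distance on the group and on~$X$. Closed balls are compact, we have $\dist(bx, x) \le \dist(b,1)$,
and left translations by elements of a bounded set are uniformly Lipschitz. For an algebraic
group~$L$ over~$\Q$, the identity component of~$L(\R)$ is denoted~$L^+$.

A holomorphic function~$f$ on a disk has \emph{degree $\le D$} if $P(z, f(z)) = 0$ for some nonzero
$P \in \C[z,w]$ of total degree $\le D$. This property is preserved by affine substitutions in~$z$,
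by multiplication with constants, and by locally uniform limits (normalize~$P$ and pass to a limit).
Sums, products, derivatives and holomorphic quotients of functions of bounded degree have bounded
degree. The same holds for holomorphic roots of a nonzero polynomial of bounded degree whose
coefficients are such functions. None of these bounds involves the size of any coefficient.

Let $\Delta = \{z \in \C : |z| < 2\}$. The following estimates are well known; compare~\cite{RY}.

\begin{lemma} \label{L:alg}
  Let $D \ge 1$, let $K \subset \Delta$ be compact, and let $J \subset (-2,2)$ be a compact interval
  of positive length. There is a constant~$C$ such that every $f \neq 0$ of degree $\le D$
  on~$\Delta$ has the following properties.
  \begin{enumerate}[\upshape(a)]
    \item $\max_K |f| \le C \max_J |f|$.
    \item If $f$ has no zero in~$\Delta$, then $\max_K |f| \le C \min_K |f|$.
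    \item For every interval $I \subset [-\frac32, \frac32]$ and every $\kappa > 0$, the set of
          $t \in I$ with $|f(t)| \le \kappa \sup_I |f|$ has measure at most $C \kappa^{1/D} |I|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A nonconstant~$f$ takes each value at most $D$ times. By Cartwright's
  theorem~\cite[Chapter~2]{Hay}, such a function $f = \sum a_j z^j$ is bounded on each compact subset
  of~$\Delta$ by a constant times $\max_{j \le D} |a_j|$, where the constant depends only on~$D$ and
  the subset. Hence the functions of degree $\le D$ with $\max_{j \le D} |a_j| = 1$ form a compact
  family, and every $f \ne 0$ is a multiple of a member of it. No member vanishes identically on~$J$,
  which gives~(a). By Hurwitz's theorem, the members without zeros form a closed subfamily, which
  gives~(b). For~(c), write $f = qh$, where $q$ is a polynomial of degree $\le D$ and $h$ has no zeros.
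  Applying~(b) to~$h$, we reduce to $f = q$, and this case follows from the Remez inequality.
\end{proof}

We will study sequences of arcs. To avoid passing to subsequences repeatedly, we fix a nonprincipal
ultrafilter on the set of indices~$m$. Limits in~$m$ are taken along this ultrafilter,
``for almost all~$m$'' refers to it, and ``bounded'' means bounded by one constant for almost all~$m$.

\begin{definition}
  Let $L \subset \SL(n)$ be a connected $\Q$-subgroup. An \emph{arc of degree $\le D$ in~$L$} is a
  holomorphic map $\varphi \colon \Delta \to L(\C)$ that is real on $(-2,2)$ and whose entries have
  degree $\le D$. A \emph{normalized sequence in~$L$} is a sequence $(\varphi_m)$ of arcs of bounded
  degree in~$L$ with $\varphi_m(0) = 1$. It is \emph{full} in~$L$ if every rational vector~$w$ in a
  $\Q$-representation of~$L$, for which $\max_{-1 \le t \le 1} \|\varphi_m(t) w\|$ is bounded,
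  is fixed by~$L$.
\end{definition}

\begin{lemma} \label{L:lattice}
  If there is a full sequence in~$L$, then $L$ has no nontrivial character over~$\Q$. Consequently,
  $L^+ \cap \Gamma$ is a lattice in~$L^+$ and the map $L^+/(L^+ \cap \Gamma) \to X$ is proper.
\end{lemma}

\begin{proof}
  If $\chi$ is a character over~$\Q$, then $\chi \circ \varphi_m$ has no zeros and takes the value~$1$
  at~$0$. It is bounded on $[-1,1]$ by Lemma~\ref{L:alg}(b), so $\chi$ is trivial by fullness. The rest
  is the theorem of Borel and Harish-Chandra~\cite[Theorem~4.13]{PR}, together
  with~\cite[Theorem~1.13]{Rag}.
\end{proof}

A sequence that is not full can be moved into a smaller group. The maps $\beta_m$ below play the
role of the correcting curves of Bersudsky, Shah and Xing~\cite{BSX}.

\begin{lemma} \label{L:factor}
  Let $(\varphi_m)$ be a normalized sequence in~$L$ that is not full, and let $\eps > 0$. There are
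  $\eta \in (0,1]$, a connected $\Q$-subgroup $L' \subset L$ of smaller dimension, and a normalized
  sequence $(\psi_m)$ in~$L'$ such that, for almost all~$m$,
  \[ \dist\bigl(\varphi_m(\eta t), \psi_m(t)\bigr) < \eps \qquad \text{for all $t \in [-1,1]$.} \]
\end{lemma}

\begin{proof}
  Let $w$ be a rational vector that violates fullness, and let $L'$ be the identity component of its
  stabilizer. Let $W$ be an affine subspace of the space of matrices, defined over~$\R$, that passes
  through~$1$ and is complementary to $\Lie L'$. The orbit $L(\C) w$ is a smooth, locally closed
  variety, and $g \mapsto gw$ maps a neighborhood of~$1$ in $W \cap L(\C)$ biholomorphically onto a
  neighborhood of~$w$ in the orbit. Let $s$ be the inverse map; it commutes with complex conjugation.

  By Lemma~\ref{L:alg}(a), the maps $z \mapsto \varphi_m(z) w$ are uniformly bounded on $|z| \le 1$, so
  they are equicontinuous at~$0$, where they take the value~$w$. For small~$\eta$ and almost all~$m$,
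  the map $\beta_m(z) = s(\varphi_m(\eta z) w)$ is therefore defined on~$\Delta$ and satisfies
  $\dist(\beta_m(t), 1) < \eps$ on $[-1,1]$. It is a nondegenerate solution of the equations
  $\beta \in W \cap L$, $\beta w = \varphi_m(\eta z) w$, so its entries have bounded degree by
  B\'ezout's inequality. Now $\psi_m(z) = \beta_m(z)^{-1} \varphi_m(\eta z)$ fixes~$w$, and
  $\psi_m(0) = 1$. So $\psi_m$ takes values in~$L'$ and has the required properties.
\end{proof}

\section{Equidistribution of full sequences} \label{S:equi}

In this section we show that a full sequence equidistributes. Results of this kind are due to
Shah~\cite{Sh94} for a fixed polynomial trajectory and to Bersudsky, Shah and Xing~\cite{BSX} for a
fixed o-minimal curve. We need to let the arc vary, so we give a proof. It follows the linearization
method of Dani and Margulis~\cite{DM} and of Mozes and Shah~\cite{MS}.

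For the sake of an induction, we allow finite covers. Let $L$ be a connected $\Q$-subgroup of $\SL(n)$
without nontrivial characters over~$\Q$. Let $\tilde{L} \to L^+$ be a connected finite covering group,
and let $\Lambda \subset \tilde{L}$ be a subgroup whose image is an arithmetic subgroup of~$L(\Q)$.
For a connected $\Q$-subgroup $H \subset L$, we write $\tilde{H}$ for the connected subgroup
of~$\tilde{L}$ with Lie algebra $\Lie H(\R)$. We will use two known results.

\begin{enumerate}\addtolength{\itemsep}{1mm}
  \item[(R)] Let $Y \in \Lie L(\R)$ be a nilpotent matrix and $g \in \tilde{L}$. Let $H$ be the smallest
    $\Q$-subgroup of~$L$ whose Lie algebra contains $\Ad(g^{-1}) Y$. Then $\tilde{H}\Lambda/\Lambda$ is
    closed and carries an $\tilde{H}$-invariant probability measure~$\mu_H$, and the trajectory
    $s \mapsto \exp(sY) g \Lambda$ is equidistributed with respect to~$g \mu_H$. This is Ratner's
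    theorem~\cite{Rat}, with the group identified by Shah~\cite[Proposition~3.2]{Sh91}. (A finite
    cover does not affect the Lie algebra of this group.)
  \item[(KM)] Let $B$ be an interval and $\tilde{B}$ the concentric interval that is $3^n$ times as long.
    Let $\varphi \colon \tilde{B} \to \SL(n,\R)$ be continuous and $0 < \rho \le 1/n$. Suppose that, for
    every nonzero subgroup of~$\Z^n$, the covolume of its image under~$\varphi(t)$ has supremum
    $\ge \rho$ on~$B$ and satisfies an estimate as in Lemma~\ref{L:alg}(c), with fixed constant~$C$ and
    exponent~$\alpha$, on all subintervals of~$\tilde{B}$. Then for $0 < \delta \le \rho$, the proportion
    of $t \in B$ for which $\varphi(t) \Z^n$ has a nonzero vector of length $< \delta$ is
    $O_{n,C}((\delta/\rho)^\alpha)$. This is due to Kleinbock and Margulis~\cite[Theorem~5.2]{KM}.
\end{enumerate}

\begin{proposition} \label{P:equi}
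  Let $(\varphi_m)$ be full in~$L$, and lift the paths $\varphi_m(t)$ to paths in~$\tilde{L}$ with
  $\varphi_m(0) = 1$. Let $\nu_m$ be the image of the measure $dt/2$ on $[-1,1]$ under
  $t \mapsto (t, \varphi_m(t) \Lambda)$. Then $\nu_m$ converges to the product of $dt/2$ and the invariant
  probability measure on $\tilde{L}/\Lambda$.
\end{proposition}

\begin{proof}
  We use induction on $\dim L$; the case $\dim L = 0$ is trivial. Let $\nu$ be the weak-$*$ limit of
  the~$\nu_m$. All norms in this proof are Euclidean.

  \emph{Step 1: $\nu$ is a probability measure.}
  The square of each covolume in~(KM) is a function of bounded degree whose value at~$0$ is at
  least~$1$. Divide $[-1,1]$ into finitely many intervals~$B$ with $\tilde{B} \subset [-\frac32, \frac32]$.
  By Lemma~\ref{L:alg}(a) and~(c), the hypotheses of~(KM) hold on each of them, uniformly in~$m$.
  By Mahler's criterion, no mass escapes in~$X$. By Lemma~\ref{L:lattice}, the same is true in
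  $L^+/(L^+ \cap \Gamma)$, and hence in $\tilde{L}/\Lambda$, since these spaces have a common finite cover.

  \emph{Step 2: invariance.}
  Put $Y_m = \varphi_m' \varphi_m^{-1}$ and $c_m = \max_{[-1,1]} \|Y_m\|$. If $c_m$ were bounded, then
  $\varphi_m$ would be bounded on $[-1,1]$, and fullness would make $L$ trivial. So $c_m \to \infty$.
  By Lemma~\ref{L:alg}(a), $Y_m/c_m$ converges locally uniformly to a nonzero holomorphic map
  $Y \colon \Delta \to \Lie L(\C)$ with algebraic entries. By continuous dependence for linear
  differential equations,
  \[ \varphi_m(t + s/c_m)\, \varphi_m(t)^{-1} \longrightarrow \exp(s Y(t)) \,, \]
  uniformly for $t \in [-1,1]$ and $s$ in a compact subset of~$\C$. For real~$s$, this also holds
  in~$\tilde{L}$. The entries on the left have bounded degree as functions of~$s$. So those on the
  right are entire and algebraic, hence polynomials, and $Y(t)$ is nilpotent. Since $s/c_m \to 0$, the
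  convergence also shows that $\nu$ is invariant under the flow $(t,x) \mapsto (t, \exp(sY(t)) x)$.

  \emph{Step 3: a normal subgroup.}
  For a connected $\Q$-subgroup $H \subset L$, let
  \[ N_H = \{(t, g\Lambda) : t \in [-1,1],\ g \in \tilde{L},\ Y(t) \in \Ad(g) \Lie H\} \,. \]
  Choose $H$ of minimal dimension with $\nu(N_H) > 0$. Then $\dim H > 0$, since $Y$ has finitely many
  zeros in $[-1,1]$. The union~$E$ of the countably many sets $N_{H'}$ with $\dim H' < \dim H$ has
  measure zero. We claim that $H$ is normal in~$L$.

  Assume that it is not. Let $p \in \bigwedge^{\dim H} \Lie L$ be a rational generator of the top exterior
  power of $\Lie H$; then $p$ is not fixed by~$L$. The set $\Lambda p$ lies in a $\Lambda$-stable lattice.
  So it is discrete, and two of its elements are proportional only if they agree up to sign.
  A point $(t, g\Lambda)$ lies in~$N_H$ exactly when $Y(t) \wedge gw = 0$ for some $w \in \Lambda p$.
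  If the point is not in~$E$, then $w$ is unique up to sign. Indeed, otherwise $\Ad(g^{-1}) Y(t)$ would lie in
  the Lie algebra of the intersection of two distinct rational conjugates of~$H$.

  Choose $R > 0$ and a compact set $Z \subset N_H \setminus E$ with $\nu(Z) > 0$, at each point of which
  this~$w$ satisfies $\|gw\| \le R$. For $0 < \kappa < 1$ and $b > 0$, put
  \[ F(t,v) = \frac{\kappa}{2R^2} \|v\|^2 + b\, \|Y(t) \wedge v\|^2 \,. \]
  If $b$ is large in terms of~$\kappa$, then $Z$ has an open neighborhood~$Z'$ with the following
  property: for $(t, g\Lambda) \in Z'$, there is, up to sign, exactly one $w \in \Lambda p$ with
  $F(t, gw) < 1$, and it satisfies $F(t, gw) < \kappa$. The existence of~$w$ with $F(t,gw) < \kappa$ is an open
  condition that holds on~$Z$. If uniqueness failed at points tending to~$Z$ while $b \to \infty$, then the
  two vectors involved would be bounded, hence constant along a subsequence, and in the limit we
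  would contradict uniqueness on~$Z$.

  The functions $F_{m,w}(t) = F(t, \varphi_m(t) w)$ have degree at most some~$D'$ that is independent of
  $m$, $w$, $\kappa$ and~$b$. For almost all~$m$, every $F_{m,w}$ with $w \in \Lambda p$ exceeds~$1$
  somewhere on $[-1,1]$. For otherwise there are $w_m \in \Lambda p$ with $\varphi_m(t) w_m$ bounded on
  $[-1,1]$. Taking $t = 0$ shows that $w_m$ is bounded, hence equal to one vector for almost all~$m$.
  By fullness this vector is fixed by~$L$, and then so is~$p$, a contradiction.

  Fix such an~$m$ and let $U$ be the set of $t \in [-1,1]$ with $(t, \varphi_m(t)\Lambda) \in Z'$. For
  $t \in U$, let $w$ be the associated vector and let $I_t$ be the component of
  $\{F_{m,w} < 1\} \subset [-1,1]$ that contains~$t$. The supremum of $F_{m,w}$ on~$I_t$ is~$1$,
  whereas $F_{m,w} < \kappa$ on $U \cap I_t$ by the property of~$Z'$. Lemma~\ref{L:alg}(c) gives
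  $|U \cap I_t| \le C \kappa^{1/D'} |I_t|$. Any compact subset of~$U$ is covered by finitely many of
  the intervals~$I_t$ in such a way that no point lies in three of them. So $|U| \le 4 C \kappa^{1/D'}$, and
  \[ \nu(Z) \le \nu(Z') \le \lim \nu_m(Z') \le 2 C \kappa^{1/D'} \,. \]
  This is false for small~$\kappa$, which proves the claim.

  \emph{Step 4: the quotient.}
  As $H$ is normal, $Y(t) \in \Lie H$ for a set of~$t$ of positive measure, and hence for all~$t$.
  So for $(t, g\Lambda) \notin E$, the group attached to $Y(t)$ and~$g$ in~(R) is~$H$. Averaging along
  the flow of Step~2, we obtain
  \begin{equation} \label{E:average}
    \nu = \int (\delta_t \otimes g \mu_H) \, d\nu(t, g\Lambda) \,.
  \end{equation}
  By normality, $g\mu_H$ depends only on $g \tilde{H} \Lambda$. Now $\tilde{L}/\tilde{H}$ is a finite cover
  of $(L/H)^+$, and the image of~$\Lambda$ in $L/H$ is arithmetic~\cite[Theorem~4.1]{PR}. After embedding
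  $L/H$ in some $\SL(n')$, the image of $(\varphi_m)$ is a full sequence in~$L/H$. By induction, the image
  of~$\nu$ in $[-1,1] \times \tilde{L}/\tilde{H}\Lambda$ is the product of $dt/2$ and the invariant
  probability measure. Together with~\eqref{E:average}, this proves the proposition.
\end{proof}

\section{Parameters with few binary digits} \label{S:sparse}

An \emph{$N$-block} is a number $a \cdot 2^e$ with $a, e \in \Z$ and $|a| \le N$. Given
$t_0 \in [-1,1]$ and a scale $\lambda > 0$, we set
\[ \Sigma_{d,N}(t_0, \lambda) = [-1,1] \cap
     \bigl\{t_0 + \lambda(b_1 + \ldots + b_d) : \text{the $b_i$ are $N$-blocks with $\lambda |b_i| \le 1$}\bigr\} \,.
\]
This set has measure zero, so Proposition~\ref{P:equi} says nothing about it directly. We will use
the proposition in the opposite direction: as long as an arc avoids a neighborhood of the target,
it is not equidistributed, and so it essentially lies in a smaller group.

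\begin{proposition} \label{P:sparse}
  Let $(\varphi_m)$ be a normalized sequence in a connected $\Q$-subgroup $L \subset \SL(n)$ of dimension
  at most~$d$. Let $t_m \in [-1,1]$, $\lambda_m > 0$ and $\eps > 0$. There is~$N$ such that, for almost
  all~$m$, some $t \in \Sigma_{d,N}(t_m, \lambda_m)$ satisfies $\dist(\varphi_m(t) o, o) < \eps$.
\end{proposition}

\begin{proof}
  We use induction on~$d$. For $d = 0$, we take $t = t_m$. Let $d > 0$.

  \emph{First assume that the sequence is not full.} Let $\eta$, $L'$ and $(\psi_m)$ be given by
  Lemma~\ref{L:factor} for~$\eps/2$. Choose $e \in \Z$ with $\eta/2 < \lambda_m 2^e \le \eta$, and let $a$
  be $-t_m/(\lambda_m 2^e)$ rounded towards zero. Then $|a| \le 2/\eta$, $\lambda_m |a 2^e| \le 1$, and
  $t'_m = t_m + \lambda_m a 2^e$ lies in $[-\eta, \eta]$. By induction, there is $N \ge 2/\eta$ such that, for
  almost all~$m$, some $z \in \Sigma_{d-1,N}(t'_m/\eta, \lambda_m/\eta)$ satisfies
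  $\dist(\psi_m(z) o, o) < \eps/2$. Then $t = \eta z$ is as required.

  \emph{Now assume that the sequence is full.} Move from~$t_m$ towards~$0$, and let $s_m$ be the first
  parameter with $\dist(\varphi_m(s_m) o, o) \le \eps/2$. Put $r_m = t_m - s_m$, so that
  $|s_m| + |r_m| \le 1$. If $r_m = 0$ for almost all~$m$, we take $t = t_m$. So we can assume $r_m \neq 0$.
  By Lemma~\ref{L:lattice}, we have $\varphi_m(s_m) = g_m \gamma_m$, where $\gamma_m \in L^+ \cap \Gamma$
  and $g_m$ converges to some $g \in L^+$. The arcs
  \[ \chi_m(z) = g_m^{-1} \varphi_m(s_m + r_m z)\, \gamma_m^{-1} \]
  form a normalized sequence in~$L$. By the choice of~$s_m$, we have $\dist(g_m \chi_m(z) o, o) > \eps/2$ for
  $0 < z \le 1$. Hence, for almost all~$m$, the set $\chi_m((0,1])\, o$ avoids a fixed neighborhood of the
  point $g^{-1} o \in L^+ o$. By Proposition~\ref{P:equi}, the sequence $(\chi_m)$ is not full in~$L$.

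  We can therefore apply the first case to~$(\chi_m)$. Given $\eps' > 0$, it provides~$N$ and, for
  almost all~$m$, a point $z \in \Sigma_{d,N}(1, \lambda_m/|r_m|)$ with $\dist(\chi_m(z) o, o) < \eps'$.
  Then $t = s_m + r_m z$ lies in $\Sigma_{d,N}(t_m, \lambda_m)$. If $\eps'$ is small enough, then
  $\varphi_m(t) o = g_m \chi_m(z) o$ has distance $< \eps/2$ from $g_m o = \varphi_m(s_m) o$, and
  so has distance $< \eps$ from~$o$.
\end{proof}

This gives a statement about individual arcs that is uniform in their coefficients.

\begin{theorem} \label{T:sparse}
  Given $n$, $D$ and $\eps > 0$, there is~$N$ with the following property. If $\varphi$ is an arc of degree
  $\le D$ in $\SL(n)$ with $\dist(\varphi(0) o, o) \le 1$, and if $t_0 \in [-1,1]$ and $\lambda > 0$, then some
  $t \in \Sigma_{n^2-1,N}(t_0, \lambda)$ satisfies
  \[ \dist\bigl(\varphi(t) o, \varphi(0) o\bigr) < \eps \,. \]
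\end{theorem}

\begin{proof}
  Write $\varphi(0) = g\gamma$ with $\dist(g,1) \le 1$ and $\gamma \in \Gamma$. Replacing $\varphi$ by
  $g^{-1} \varphi \gamma^{-1}$ and adjusting $D$ and~$\eps$, we reduce to $\varphi(0) = 1$. If the statement were
  false, we could choose a counterexample $(\varphi_m, t_m, \lambda_m)$ for each value $N = m$.
  This sequence would contradict Proposition~\ref{P:sparse} for $L = \SL(n)$.
\end{proof}

\section{The algorithm} \label{S:algo}

We fix $n$ and~$D$. The input is an integer $T \ge 2$ and a set $S \subset \SL(n,\R)$ of matrices with
entries in $[-T,T]$. The set is described by a Boolean combination of any number of polynomial
equations and inequalities of degree $\le D$ with integral coefficients. Implied constants in this
section depend only on $n$ and~$D$.

When the degrees and the number of variables are bounded, the following tasks take polynomial time:
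quantifier elimination, with output of bounded degree, and approximation of roots~\cite{BPR};
factorization of polynomials over~$\Q$~\cite{Kal}; and finding a closest lattice vector~\cite{Kan}.

We first explain how to move one coordinate of a point along an arc without changing the signs of
given polynomials. The construction uses the projection of Collins~\cite{Col}. Working on complex disks
that avoid the roots is an idea familiar from the complex cells of Binyamini and Novikov~\cite{BN}.

Suppose we are given finitely many nonzero polynomials of bounded degree in $\Q[x_1, \ldots, x_k]$.
Let $\calP_k$ consist of~$x_k$ and their irreducible factors, up to scaling. For $j = k, \ldots, 2$, form the
leading coefficients with respect to~$x_j$ of the members of~$\calP_j$, and the discriminants and pairwise
resultants of the members that involve~$x_j$. Let $\calP_{j-1}$ consist of~$x_{j-1}$ and the irreducible
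factors of these polynomials. For fixed~$k$, all degrees remain bounded.

We call $(x_1, \ldots, x_j) \in \C^j$ \emph{regular} if $P(x_1, \ldots, x_i) \neq 0$ for all $i \le j$ and
$P \in \calP_i$. If $y \in \C^{j-1}$ is regular, then the polynomials $P(y, \cdot)$ with $P \in \calP_j$ keep
their degrees, and their roots are simple and pairwise distinct. We write $Z(y)$ for the set of all these
roots. It contains~$0$, and $(y,z)$ is regular exactly when $z \notin Z(y)$.

\begin{lemma} \label{L:section}
  There are $c \in (0,1]$ and~$D'$, depending only on~$k$ and the bound on the degrees, with the following
  property. Let $x \in \R^k$ be regular, let $y = (x_1, \ldots, x_{j-1})$, and let $\rho$ be the distance
  from~$x_j$ to~$Z(y)$. Then there is a holomorphic map
  \[ \sigma(z) = \bigl(y, z, \sigma_{j+1}(z), \ldots, \sigma_k(z)\bigr) \]
  on the disk $|z - x_j| < c\rho$ that has regular values and coordinates of degree $\le D'$, is real for
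  real~$z$, and satisfies $\sigma(x_j) = x$.
\end{lemma}

\begin{proof}
  The tuple $(y,z)$ is regular for $|z - x_j| < \rho$. Suppose that the first $i-1 \ge j$ coordinates have
  been constructed on a disk around~$x_j$. The roots of the members of~$\calP_i$ above them are holomorphic
  functions of~$z$ of bounded degree, and no two of them ever meet. Apply Lemma~\ref{L:alg}(b) and the Schwarz
  lemma to their differences. After shrinking the disk by a bounded factor, we obtain
  \[ |(r - r')(z) - (r - r')(x_j)| \le \tfrac14 |(r - r')(x_j)| \]
  for any two roots $r, r'$. Choose a root~$r$ for which $r(x_j)$ is closest to~$x_i$, let $r^*$ be the root
  $z \mapsto \overline{r(\bar{z})}$, and set
  \[ \sigma_i(z) = x_i + \tfrac12 (r + r^*)(z) - \tfrac12 (r + r^*)(x_j) \,. \]
  This is real for real~$z$. For any root~$r'$, both $|(r - r')(x_j)|$ and $|(r^* - r')(x_j)|$ are at most
  $2 |x_i - r'(x_j)|$. So $\sigma_i(z) - r'(z)$ differs from the nonzero number $x_i - r'(x_j)$ by at most
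  half its absolute value. Hence $\sigma_i$ meets no root, and the first $i$ coordinates are regular.
\end{proof}

We now put $k = n^2$ and identify the real $n \times n$ matrices with~$\R^k$, with the maximum norm~$|\cdot|$.
For an invertible matrix~$x$, let $\pi(x) \in \SL(n)$ be obtained by dividing the first row by $\det x$.

Let $\eps > 0$ be given. We choose a rational $\delta \in (0, \frac14)$ and then
$0 < \eps_1 \le \min\{\eps, 1/(3k)\}$ such that, for $b \in \SL(n,\R)$ and the Euclidean norm on matrices,
\[ \dist(b,1) \le 3k\eps_1 \quad\Longrightarrow\quad \|b - 1\| < \delta
     \quad\Longrightarrow\quad \dist(b,1) < \eps/2 \,.
\]
Let $\theta \le 1/k$ be a power of~$2$, with $\log(1/\theta) = O(\log(T/\eps_1))$, such that
\begin{equation} \label{E:theta}
  g \in S,\ |x - g| \le k\theta \quad\Longrightarrow\quad
  \det x \ge \tfrac12 \ \text{ and } \ \dist(\pi(x), g) < \eps_1/2 \,.
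\end{equation}
The algorithm has two more parameters, $N$ and~$E$, which we specify in the proof below.

\begin{algo} \label{Algo:main} \strut
  \begin{enumerate}[1.]
    \item[] \textbf{Input:} $T$ and~$S$ as above.
    \item[] \textbf{Output:} $\gamma \in \Gamma$ with $\dist(\gamma, S) < \eps$, or the statement
          ``$S \cap \Gamma = \emptyset$''.
    \item For $0 \le j \le k$, compute a quantifier-free description of
          \[ S_j = \{x \in \R^k : \text{$|x - g| \le j\theta$ for some $g \in S$}\} \,. \]
    \item Compute $\calP_k, \ldots, \calP_1$ from the determinant and the polynomials in these descriptions.
          Let $M$ be the sum of the degrees of all their members.
    \item Let $\calC_0$ consist of the empty tuple. For $j = 1, \ldots, k$, form $\calC_j$ as follows.
          For each $y \in \calC_{j-1}$ and $\zeta \in Z(y)$, compute a rational number~$q$ within $\theta/(2M)$ of
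          the real part of~$\zeta$. Put into~$\calC_j$ all regular tuples
          \[ (y,\ q + a_1 2^{e_1} + \ldots + a_k 2^{e_k}) \in [-T-1, T+1]^j \]
          with integers $|a_i| \le N$ and $|e_i| \le E$.
    \item \label{step:round}
          For each $x \in \calC_k \cap S_k$, let $b$ be a matrix whose $i$th column is a vector of
          $\pi(x) \Z^n$ closest to the $i$th standard basis vector. If $\|b - 1\| < \delta$ and
          $\gamma = b^{-1} \pi(x) \in \Gamma$, return~$\gamma$.
    \item Return ``$S \cap \Gamma = \emptyset$''.
  \end{enumerate}
\end{algo}

\begin{theorem} \label{T:IP}
  For all $n$, $D$ and $\eps > 0$, there are $N = N(n,D,\eps)$ and $E = O(\ell + \log N)$ for which
  Algorithm~\ref{Algo:main} is correct. That is, it returns $\gamma \in \SL(n,\Z)$ with
  $\dist(\gamma, S) < \eps$, or it reports truthfully that $S \cap \SL(n,\Z)$ is empty. Its running time
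  is at most $C \ell^A$, where $A$ depends only on $n$ and~$D$, and $C$ depends in addition on~$\eps$.
\end{theorem}

\begin{proof}
  Each $\calC_j$ has at most $\bigl(M (2N+1)^k (2E+1)^k\bigr)^k$ elements, and $M = \ell^{O(1)}$. The
  coordinates have $O_\eps(\ell)$ bits. This gives the running time. A matrix returned in
  step~\ref{step:round} satisfies $\dist(\gamma, \pi(x)) < \eps/2$, so $\dist(\gamma, S) < \eps$
  by~\eqref{E:theta}. It remains to show that a matrix is returned when $S$ meets~$\Gamma$.

  We claim that in this case, for each~$j$, there is $x \in S_j$ with
  \begin{equation} \label{E:invariant}
    (x_1, \ldots, x_j) \in \calC_j \qquad\text{and}\qquad \dist(\pi(x) o, o) \le 3j\eps_1 \,.
  \end{equation}
  For $j = 0$, we take $x \in S \cap \Gamma$. Suppose that $x$ has been found for $j - 1$, and let
  $y = (x_1, \ldots, x_{j-1})$. We modify~$x$ three times, keeping $y$ fixed, and each time $\pi(x) o$ will move
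  by at most~$\eps_1$.

  First we change each of $x_j, \ldots, x_k$ in turn by at most~$\theta$. Since $\#Z(y) \le M$, we can arrange
  that $x$ is regular and that the distance~$\rho$ from~$x_j$ to~$Z(y)$ is at least $\theta/(2M)$. Now
  $x \in S_j$, and $\pi(x)$ has moved by less than~$\eps_1$ by~\eqref{E:theta}. Since $0 \in Z(y)$, we
  have $\rho \le T + 1$.

  Next, let $\sigma$ be given by Lemma~\ref{L:section}, and put $r = c\rho/2$ and
  \[ \varphi(z) = \pi\bigl(\sigma(x_j + rz)\bigr) \,. \]
  The determinant does not vanish at regular points, so $\varphi$ is an arc of degree~$O(1)$. The polynomials
  describing~$S_j$ do not vanish there either, so $\sigma(x_j + rt) \in S_j$ for all $t \in (-2,2)$. We take
  $N \ge \max\{8/c, 1/\eps_1\}$ so large that Theorem~\ref{T:sparse} holds for this degree and~$\eps_1$.

  Let $q$ be the approximation belonging to an element of~$Z(y)$ closest to~$x_j$. Then
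  $|x_j - q| \le 2\rho$. Choose $e$ with $r/2 < 2^e \le r$ and round $x_j - q$ towards zero to a
  multiple~$b_0$ of~$2^e$. Then $b_0$ is an $N$-block, and $t_0 = (q + b_0 - x_j)/r$ lies in $[-1,1]$.
  As $\dist(\varphi(0) o, o) \le 3k\eps_1 \le 1$, Theorem~\ref{T:sparse} with $\lambda = 1/r$ gives
  $t \in [-1,1]$ such that
  \[ \dist\bigl(\varphi(t) o, \varphi(0) o\bigr) < \eps_1 \qquad\text{and}\qquad
     x_j + rt = q + b_0 + b_1 + \ldots + b_{k-1} \,,
  \]
  where all $b_i$ are $N$-blocks of absolute value at most $2(T+1)$. If $2^E \ge 2(T+1)$, then the nonzero
  blocks have exponents at most~$E$.

  Finally, we delete the blocks with exponent less than~$-E$. This replaces $t$ by some~$t'$ with
  \[ |t' - t| \le \frac{k N 2^{-E}}{r} \le \frac{4 k M N}{c\, \theta}\, 2^{-E} \,. \]
  The entries of~$\varphi$ are $O(T)$ on $(-2,2)$. By Lemma~\ref{L:alg}(a) and Cauchy's estimate, $\varphi$ is
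  Lipschitz on $[-\frac32, \frac32]$ with respect to $\dist$, with constant~$O(T^n)$. So there is
  $E = O(\ell + \log N)$ that ensures $|t' - t| \le \frac12$ and $\dist(\varphi(t'), \varphi(t)) \le \eps_1$.
  The point $\sigma(x_j + rt')$ is regular, lies in~$S_j$ and satisfies~\eqref{E:invariant}. This proves the claim.

  For $j = k$ we obtain $x \in \calC_k \cap S_k$ with $\pi(x) = b\gamma$, where $\gamma \in \Gamma$ and
  $\|b - 1\| < \delta < \frac14$. Distinct vectors of $\pi(x)\Z^n = b\Z^n$ have distance at least~$\frac34$. So
  the columns of~$b$ are the unique lattice vectors closest to the standard basis vectors, and the test in
  step~\ref{step:round} succeeds.
\end{proof}

The result passes to arbitrary subgroups.

\begin{corollary} \label{C:subgroup}
  Let $G \subset \SL(n)$ be a $\Q$-subgroup and $U$ a neighborhood of~$1$ in~$G(\R)$. There is an algorithm
  that, given $T$ and $S \subset G(\R)$ as above, finds an element of $G(\Z) \cap US$ or correctly reports
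  that $S \cap G(\Z) = \emptyset$. It runs in time $O_U(\ell^A)$, with $A$ depending only on $G$ and~$D$.
\end{corollary}

\begin{proof}
  By Chevalley's theorem, $G$ is the stabilizer of the line spanned by a rational vector~$w_1$ in some
  $\Q$-representation of~$\SL(n)$. The group $G(\Z)$ acts on this line by~$\pm 1$. So the stabilizer~$G_1$ of
  $w = w_1 \otimes w_1$ satisfies $G(\Z) \subset G_1 \subset G$. Apply Theorem~\ref{T:IP} to $S \cap G_1(\R)$.
  If it returns $\gamma = bg$ with $g \in S \cap G_1(\R)$ and $\dist(b,1) < \eps$, then $\gamma w = bw$ is close
  to~$w$. As $\Gamma w$ is discrete, $\gamma w = w$ when $\eps$ is small. Then $\gamma \in G(\Z)$ and
  $b \in G(\R)$, and $b \in U$ when $\eps$ is small.
\end{proof}

For example, take the group of translations of~$\R^n$ inside $\SL(n+1)$. If a bounded semialgebraic subset
of~$\R^n$, given as above, contains an integral point, then we can find an integral point within Euclidean
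distance~$\eps$ of it in polynomial time.

\section{Application to forms and dynamical systems} \label{S:appl}

We can now prove the main theorem.

\begin{theorem} \label{T:main}
  Let $G \subset \SL(n)$ be a $\Q$-subgroup, $V$ a $\Q$-representation of~$G$, and $\|\cdot\|$ a norm
  on~$V(\R)$. There is a constant~$A$ with the following property. For every $\eps > 0$, there is a
  deterministic algorithm that, given $v \in V(\Q)$ with finite stabilizer in~$G$, computes in time
  $O_\eps(\ell^A)$ an element $\gamma \in G(\Z)$ with
  \[ \|\gamma v\| \le (1 + \eps) \min_{\gamma' \in G(\Z)} \|\gamma' v\| \,. \]
\end{theorem}

\begin{proof}
  It suffices to achieve the factor $(1+\eps)^3$ for rational~$\eps$. At the cost of one factor $1 + \eps$,
  we can assume that the unit ball of the norm is a rational polytope. After scaling, $v$ is a nonzero element
  of a fixed $G(\Z)$-stable lattice. Let $\gamma_0$ attain the minimum. Then $v_0 = \gamma_0 v$ has $O(\ell)$
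  bits. The set $\{g \in G(\R) : gv = v_0\}$ is finite. By quantifier elimination~\cite{BPR}, each coordinate
  of each of its points is a root of a nonzero integral polynomial of bounded degree whose coefficients have
  $O(\ell)$ bits. So $|\gamma_0| \le T$ for some $T = 2^{O(\ell)}$ that depends only on~$\ell$.

  Let $U \subset G(\R)$ be the set of elements of operator norm $< 1 + \eps$ on~$V(\R)$. We apply
  Corollary~\ref{C:subgroup} to the sets
  \[ \{g \in G(\R) : |g| \le T,\ \|gv\| \le R\} \,, \]
  where $R$ runs through a geometric progression with ratio $1 + \eps$, from the length of a shortest nonzero
  lattice vector up to $(1+\eps)\|v\|$. There are $O_\eps(\ell)$ values, and we return the best matrix found.
  One of the values satisfies $\|v_0\| \le R \le (1+\eps) \|v_0\|$. The corresponding set contains~$\gamma_0$, so
  we obtain $\gamma \in G(\Z)$ with $\|\gamma v\| \le (1+\eps)^2 \|v_0\|$.
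\end{proof}

We represent an endomorphism of~$\PP^{n-1}$ over~$\Q$ by an $n$-tuple~$f$ of forms with coprime integral
coefficients, and $H(f)$ is the largest absolute value of a coefficient. An element $\gamma \in \SL(n,\Z)$
sends $f$ to $f^\gamma = \gamma^{-1} \circ f \circ \gamma$. The stabilizer in~$\SL(n)$ is finite for smooth forms
of degree $\ge 3$~\cite{MM} and for endomorphisms of degree $\ge 2$~\cite{PST}. So we obtain the following.

\begin{corollary} \label{C:forms}
  Fix $n \ge 2$, $d$ and $\eps > 0$. Given a smooth form of degree $d \ge 3$ in $n$ variables, or an
  endomorphism of~$\PP^{n-1}$ of degree $d \ge 2$, one can find in deterministic polynomial time a
  representative of its $\SL(n,\Z)$-orbit whose height is at most $1 + \eps$ times the smallest one.
\end{corollary}

We next show that the exact problem is hard. The encoding of a quadratic congruence by a quartic polynomial
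is standard in integer optimization; see~\cite{DHKW}.

\begin{theorem} \label{T:exact}
  It is NP-hard to find a representative of smallest height, or of smallest Euclidean norm, in the
  $\SL(3,\Z)$-orbit of a smooth ternary quartic form. It is also NP-hard to find a representative of
  smallest height in the $\SL(3,\Z)$-orbit of an endomorphism of~$\PP^2$ of degree~$5$.
\end{theorem}

\begin{proof}
  Given positive integers $a, b, c$, it is NP-complete to decide whether $u^2 \equiv a \bmod b$ has a solution
  with $0 \le u \le c$~\cite{MA}. Put
  \[ Q = (c^2 + 1)(y^2 - a x^2 - b x z)^2 + x^2 y^2 \qquad\text{and}\qquad
     \mu = \min_{u,w \in \Z} Q(1,u,w) \,.
  \]
  A solution exists exactly when $\mu \le c^2$. Let $(u,w)$ attain the minimum, and let $\gamma_0$ be the
  substitution $(x,y,z) \mapsto (x, y + ux, z + wx)$. From $\mu \le Q(1,0,0)$ we get $u^2 \le (c^2+1) a^2$ and
  $|w| \le u^2 + 2a$. Put $F_1 = x^4 + y^4 + z^4$ and $f_1 = (y^5, z^5, x^5)$. Without knowing~$\gamma_0$, we can
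  then compute an integer~$C$ of polynomial length that bounds the Euclidean norms of $Q \circ \gamma_0$,
  $F_1 \circ \gamma_0$ and~$f_1^{\gamma_0}$. In particular, $\mu \le C$. With $M = C^2$ and an integer $K > 2C$, set
  \[ F_0 = M x^4 + Q \,, \qquad F = K F_0 + F_1 \,, \qquad f = K F_0 \cdot (x,y,z) + f_1 \,. \]
  Both $F$ and~$f$ have a coefficient equal to~$1$. The discriminant of~$F$ and the resultant of~$f$ are
  polynomials of bounded degree in~$K$ that do not vanish at $K = 0$. So after a bounded number of trials we
  find~$K$ such that $F$ is smooth and $f$ is a morphism. We show that each of the three minima lies in the
  interval $[K(M+\mu), K(M+\mu+1))$, and hence determines~$\mu$.

  The Euclidean norm of $F_0 \circ \gamma_0$ is at most $\sqrt{(M+\mu)^2 + C^2} \le M + \mu + \frac12$. Since
  $C < K/2$, this gives the upper bounds.

  Let $\gamma \in \SL(3,\Z)$. If its first row is $\pm$ the $i$th standard basis vector, then the value of
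  $F_0 \circ \gamma$ at that vector is at least $M + \mu$, and this value is a coefficient. Otherwise the first
  row has at least two nonzero entries. Then $F_0 \circ \gamma \ge 16M$ at some vector with two entries~$\pm 1$
  and one entry~$0$, and this value is a signed sum of five coefficients. In both cases
  $H(F_0 \circ \gamma) \ge M + \mu$. Since $F \ge K F_0$ on~$\R^3$, the same argument gives
  $H(F \circ \gamma) \ge K(M + \mu)$, and the Euclidean norm is at least the height.

  Finally, the divergence of~$f^\gamma$ is $7K F_0 \circ \gamma$. Every coefficient of the divergence of a
  triple of quintics is bounded by $7$ times the height of the triple. So $H(f^\gamma) \ge K(M + \mu)$.
\end{proof}

\section{Orbits of minimal models} \label{S:orbits}

We now consider endomorphisms of~$\PP^1$ up to conjugation by $\PGL(2,\Q)$. An integral model is
\emph{minimal} if its resultant has the smallest absolute value in the conjugacy class~\cite{BM}.
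Following~\cite{HS}, a \emph{reduced model} is a minimal model of smallest height. In even degree, the minimal
models form one $\GL(2,\Z)$-orbit~\cite[Proposition~7.2]{HS}. So Corollary~\ref{C:forms} turns any minimal model
into one whose height is within a factor $1 + \eps$ of that of a reduced model. In odd degree there can be many
orbits, and Hutz and Stoll go through all of them. We show that in this case no efficient method is to be expected.

\begin{theorem} \label{T:rational}
  Let $0 < \delta < 1$. Suppose that there is a polynomial-time algorithm that, given a minimal model~$f$ of an
  endomorphism of~$\PP^1$ of degree~$3$, finds a $\PGL(2,\Q)$-conjugate of~$f$ whose height is at most
  $\exp((\log H(f))^{1-\delta})$ times that of a reduced model. Then $\mathrm{NP} = \mathrm{ZPP}$. The same holds for
  any constant factor, and also if the algorithm is given the primes at which the minimal model is not unique.
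\end{theorem}

In particular, this applies to algorithms that approximate the smallest height in the whole conjugacy class.

We start with some notation. Let $f = (F,G)$ be a model of degree~$3$. For $g \in \GL(2,\Q)$, put
$f^g = \adj(g) \circ f \circ g$, where $\adj$ is the adjugate. The fixed point form $\Phi = yF - xG$ transforms
into $\Phi \circ g$. For a place~$v$ of~$\Q$, let $\|\cdot\|_v$ be the maximum norm on coefficients, and set
\[ h_v(g) = \|f^g\|_v \,/\, |\det g|_v^2 \,. \]
The height of the conjugate defined by~$g$ is $\prod_v h_v(g)$. For a prime~$p$, the value $h_p(g)$ is an integral
power of~$p$. It depends only on the homothety class of $g\Z_p^2$, which is a vertex of the Bruhat--Tits tree. We
call the class of~$\Z_p^2$ the origin. The function $\log h_p$ is convex along paths (compare~\cite{Rum}), because
$\log h_p(g \diag(1,p^i))$ is a maximum of affine functions of~$i$. The resultant of the primitive multiple of~$f^g$
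has $p$-adic absolute value $|\Res(f)|_p\, h_p(g)^{-6}$. So this model is minimal exactly when $g$ minimizes every~$h_p$.

\subsection*{The construction}

Consider a 3-SAT formula with $s$ variables and $r$ clauses, and let $Q \ge s$ be a large integer. Choose
distinct primes $q_1, \ldots, q_r \in [Q, 2Q]$, with product~$M$. Put $P = s M^2 Q^2$ and choose distinct primes
$p_1, \ldots, p_s \in [P, 2P]$, with product~$N$.

For $e \in \{0,1\}^s$, the number of true literals in the $j$th clause is an affine function of~$e$. By the Chinese
remainder theorem, there are integers $0 \le a_0, \ldots, a_s < M$ such that $a(e) = a_0 + \sum_i a_i e_i$ is
congruent to this number modulo~$q_j$, for each~$j$. Then
\begin{equation} \label{E:sat}
  \gcd(a(e), M) = 1 \ \text{ if $e$ satisfies the formula,} \qquad \gcd(a(e), M) \ge Q \ \text{ otherwise.}
\end{equation}
Choose integers $0 < b_i < p_i$ with $|b_i/p_i - a_i/M| \le 1/p_i$, and put
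\[ \beta_i = \frac{b_i N}{p_i} \,, \qquad \tau = N\Bigl(1 - \frac{a_0}{M}\Bigr) \,, \qquad u = \frac{N}{M^2} \,. \]
Note that $p_i \nmid \beta_i$ and $\tau \ge u \ge 1$. Let $w_1, w_2, w_3$ be the smallest powers of $2$, $3$, $5$,
respectively, that exceed~$10N^2$. Choose fractions $\xi_j = m_j/w_j$ in lowest terms such that
$|\xi_j - \tau - ju| \le u/4$ for $j = 1, 2, 3$ and
\[ \xi_1 \equiv p_i \,, \qquad \xi_2 \equiv \beta_i \,, \qquad \xi_3 \equiv \beta_i + p_i \pmod{p_i^2}
   \qquad \text{for all $i$.}
\]
This is possible, since it suffices to choose $m_j$ in a suitable residue class with modulus at most~$5N^2$, within
an interval of length at least~$5N^2$. Put $l_0 = x$ and $l_j = w_j x - m_j y$. Our endomorphism is
\[ f = (N^5 y^3,\ l_1 l_2 l_3) \,, \qquad\text{with}\qquad \Phi = N^5 y^4 - l_0 l_1 l_2 l_3 \,. \]

The origin is called a \emph{special} vertex for every prime. For $p = p_i$, we also call its two neighbors
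$\{x \equiv 0 \bmod p\}$ and $\{x \equiv \beta_i y \bmod p\}$ special.

\begin{lemma} \label{L:finite}
  For every prime~$p$, we have $h_p = 1$ at the special vertices, and $h_p \ge p^d$ at the vertices whose
  distance from the set of special vertices is~$d$. In particular, $f$ is minimal.
\end{lemma}

\begin{proof}
  Clearly $h_p = 1$ at the origin. By convexity, it is enough to consider $d \le 1$.

  Let $p \nmid N$. A neighbor of the origin is given by $g \diag(1,p)$ with $g \in \GL(2,\Z_p)$. If $f^g = (F,G)$,
  then the model at this neighbor is $(pF(x,py), G(x,py))$. So $h_p \ge p$ there, unless $p$ divides the coefficient
  of~$x^3$ in~$F$ and those of $x^3$ and~$x^2y$ in~$G$. In that case, the two components of~$f$ would have a common
  zero modulo~$p$ that is a multiple zero of~$\Phi$. This zero could only be $y = 0$, and then $p$ would divide
  two of the~$w_j$, which is impossible.

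  Let $p = p_i$. By Gauss's lemma, the function $h_p$ for the pair $(0, l_1 l_2 l_3)$ in place of~$f$ is
  $\prod_{j=0}^3 \|l_j \circ g\|_p / |\det g|_p^2$. Passing along an edge multiplies it by~$p^{2-m}$, where $m$
  is the number of the points $0, \xi_1, \xi_2, \xi_3$ that lie ahead. By the congruences above, it equals~$1$ at
  the special vertices and is at least~$p$ at their other neighbors. All these vertices have distance $\le 2$
  from the origin, so the contribution of $(N^5 y^3, 0)$ is at most $p^{-5} p^4 < 1$ and does not change the value.
\end{proof}

At the real place, put $g_0 = \smm{u}{\tau}{0}{1}$ and $\Theta = u \tau w_1 w_2 w_3$. Let $\kappa(g) \ge 1$ be the
ratio of the singular values of $g_0^{-1} g$.

\begin{lemma} \label{L:infinite}
  There are absolute constants $c_1, c_2 > 0$ such that, for $Q$ sufficiently large and all $g \in \GL(2,\Q)$,
  \[ c_1 \Theta\, \kappa(g) \le h_\infty(g) \le c_2 \Theta\, \kappa(g)^2 \,. \]
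\end{lemma}

\begin{proof}
  With $\eta_j = (\xi_j - \tau)/u \in [j - \frac14, j + \frac14]$, we have $l_j \circ g_0 = w_j u (x - \eta_j y)$.
  It follows that $h_\infty(g_0) = O(\Theta)$, which gives the upper bound. Moreover,
  \[ \frac{\Phi \circ g_0}{u^2 \Theta}
       = \frac{N^5}{u^2 \Theta}\, y^4 - \Bigl(\frac{u}{\tau} x + y\Bigr) \prod_{j=1}^3 (x - \eta_j y) \,,
  \]
  where $N^5/(u^2 \Theta) \le 1/N$ and $0 < u/\tau \le 1$. So this form lies in a fixed compact set of squarefree
  quartics. Substitute a matrix with singular values~$\kappa^{\pm 1/2}$ into it. Since the four linear factors are
  uniformly pairwise independent, the norms of three of them are multiplied by $\gg \kappa^{1/2}$. The norm of the
  fourth is multiplied by $\gg \kappa^{-1/2}$. Hence $\|\Phi \circ g\|_\infty \gg \Theta \kappa(g) (\det g)^2$. The
  lower bound follows, because $\|\Phi \circ g\|_\infty \le 2 \|f^g\|_\infty$.
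\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rational}]
  Give $\R^2$ the Euclidean norm for which $g_0^{-1}$ is an isometry onto the standard plane, so that
  $|(x,y)|^2 = (x - \tau y)^2/u^2 + y^2$. For a lattice $\Lambda \subset \Q^2$, let $\omega(\Lambda)$ be its
  covolume divided by the squared length of a shortest nonzero vector. We have $\kappa(g) \ge \omega(g\Z^2)$.
  If $\Lambda$ has index~$m$ in~$\Lambda_0$, then $m\Lambda_0 \subset \Lambda$, and so
  $\omega(\Lambda) \ge \omega(\Lambda_0)/m$.

  The lattices that give a special vertex at every prime are, up to scaling,
  \[ \Lambda_0 = \{(x,y) \in \Z^2 : x \equiv \beta(e) y \bmod N'\} \,, \qquad
     N' \mid N \,, \quad e \in \{0,1\}^s \,, \quad \beta(e) = \sum_i e_i \beta_i \,.
  \]
  For any~$g$, a multiple of $g\Z^2$ is a sublattice of index $m = \prod_p p^{d_p}$ in such a~$\Lambda_0$, where
  $d_p$ is the distance of $g\Z_p^2$ from the special vertices. By the two lemmas,
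  \begin{equation} \label{E:lower}
    \prod_v h_v(g) \ge m\, c_1 \Theta\, \omega(g\Z^2) \ge c_1 \Theta\, \omega(\Lambda_0) \,.
  \end{equation}

  The covolume of~$\Lambda_0$ is $N'/u$. If $N' \neq N$, then the vector $(N',0)$ shows that
  $\omega(\Lambda_0) \ge u/N' \ge P/M^2 \ge Q^2$. If $N' = N$, then the covolume is~$M^2$. In this case, write
  $a(e)/M - 1 = a'/M'$ in lowest terms, so that $M' = M/\gcd(a(e), M)$. By the choice of the~$b_i$,
  \[ \Bigl|\frac{\beta(e) - \tau}{N} - \frac{a'}{M'}\Bigr| \le \frac{s}{P} \le \frac{1}{M^2} \,. \]
  Therefore the primitive vector $v = M'(\beta(e), 1) - a'(N,0)$ of~$\Lambda_0$ satisfies
  $M'^2 \le |v|^2 \le 2M'^2$.

  If the formula is not satisfiable, then $M' \le M/Q$ for all~$e$, by~\eqref{E:sat}. So
  $\omega(\Lambda_0) \ge Q^2/2$ in all cases, and by~\eqref{E:lower} every conjugate of~$f$ has height at least
  $c_1 \Theta Q^2/2$. If $e$ satisfies the formula, then $M' = M$, and $v$ extends to a basis of~$\Lambda_0$
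  whose matrix~$g$ has $\kappa(g) = O(1)$. By the two lemmas, $g$ defines a minimal model of height at
  most~$c_3 \Theta$, with an absolute constant~$c_3$.

  We have $\log H(f) = O(\log N) = O(rs \log Q)$. Take $\log_2 Q = (c_4 rs)^{\lceil 1/\delta \rceil}$ with a
  large integer constant~$c_4$. Then the approximation factor is at most~$Q$, and $c_3 Q < c_1 Q^2/2$. So the formula
  is satisfiable exactly when the algorithm returns a model of height at most $c_3 \Theta Q$. The primes $q_j$
  and~$p_i$ have polynomial length and can be found in expected polynomial time, by random sampling and a
  deterministic primality test. The rest of the construction takes deterministic polynomial time, and the primes at
  which the minimal model is not unique are the~$p_i$. Hence 3-SAT is in~$\mathrm{ZPP}$.
\end{proof}

\end{document}
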